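\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bM}{\mathbf M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\git}{/\!\!/}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\newtheorem*{bthm}{Blowup Theorem}
\newtheorem*{dthm}{Discriminant Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn*}{Definition}
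\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[When is the cycle map the blowup of the discriminant?]{When is the cycle map of a family of curves\\ the blowup of the discriminant?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of nodal curves, Ran identified the cycle map of the relative Hilbert scheme with the blowup of the reduced discriminant in the relative symmetric product. We determine exactly which singular fibres can be allowed in this theorem: they are the curves without embedded points that lie locally on a surface with Du Val singularities. Such curves may be nonreduced, nonplanar and non-Gorenstein. For these families, over a base of any dimension, we also find the equations of the discriminant and show that it is flat over the base. The theorem fails for every one-parameter family having any other fibre.
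\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section*{Introduction}

On a smooth curve, finite subschemes and effective zero-cycles are the same thing. When the curve degenerates the two notions separate, and one would like to recover the space of subschemes from the more elementary space of cycles. Ran \cite{Ran} showed that for nodal degenerations a single blowup, with a centre defined purely set-theoretically, is enough. The aim of this paper is to find the exact range of that description.

By a \emph{family of curves} we mean a flat quasi-projective morphism
\[ \pi:X\to B \]
to an integral complex variety, with fibres of pure dimension one and reduced general fibre. Its relative Hilbert scheme and relative symmetric product are related by the \emph{cycle map}
\[ c_m:X^{[m]}_B\to X^{(m)}_B . \]
The \emph{discriminant} $D^m\subset X^{(m)}_B$ is the locus of cycles with a multiple point, taken with its \emph{reduced} structure. Ran's theorem says that $c_m$ is the blowup of $D^m$ when all fibres are at worst nodal and the general one is smooth.

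\begin{defn*}
A curve is \emph{Kleinian} if it has no embedded points and each of its analytic germs embeds in a surface germ that is smooth or has a Du Val singularity.
\end{defn*}

Every locally planar curve, reduced or not, is Kleinian. So are the three coordinate axes in $\C^3$, the monomial curves $(t^3,t^4,t^5)$ and $(t^4,t^5,t^6)$, and any union of rulings of a quadric cone.

\begin{bthm}
For a family of curves $X/B$, consider the conditions:
\begin{enumerate}
\item[(a)] every fibre is Kleinian and the general fibre is locally planar;
\item[(b)] for every $m$, the cycle map $c_m$ is the blowup of $D^m$.
\end{enumerate}
Then (a) implies (b). If $\dim B\le1$, the two conditions are equivalent; if in addition the fibres have no embedded points, they are equivalent to the case $m=6$ of (b).
\end{bthm}

Any point of $B$ lies on a curve through a general point. Hence a generically smooth family, over any base, has Kleinian fibres if and only if (b) holds for all of its generically smooth pullbacks. In this sense the hypothesis on the fibres cannot be weakened. We do not decide whether (b) can hold for an individual family with $\dim B\ge2$ and a non-Kleinian fibre.

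Our second result extends Ran's description of the discriminant by mixed Vandermonde determinants.

\begin{dthm}
Assume (a). Then $X^{[m]}_B$ is flat over $B$ with Cohen--Macaulay fibres, and $D^m$ is flat over $B$. The ideal of $D^m$ is locally generated by the products
\[ \det\big(a_i(x_j)\big)\cdot\det\big(b_i(x_j)\big),\qquad a_1,\dots,a_m,\ b_1,\dots,b_m\in\cO_X . \]
\end{dthm}

These products generate the \emph{ideal of norms} of Ekedahl and Skjelnes \cite{ES}. Extending Haiman's result for the plane \cite{Hai}, they proved in great generality that its blowup is the \emph{good component} of the Hilbert scheme, that is, the closure of the locus of reduced subschemes. Two things separate their theorem from ours. The first is whether the good component is the whole Hilbert scheme. For planar fibres this follows from the classical work \cite{AIK,BGS}, which presents $X^{[m]}_B$ as a relative local complete intersection. For a nonplanar curve $C$, on the other hand, $C^{[m]}$ has components lying entirely over the discriminant; see \cite{RS} for their description in the case of coordinate axes. Over a one-dimensional base these components become divisors contracted by $c_m$, whereas in the nodal case $c_m$ is small. The second is whether the ideal of norms can be replaced by its radical. In general it cannot: in Example \ref{ex}, the blowup of $D^3$ does not even map to the Hilbert scheme.

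The proof runs as follows.

(i) Locally, the family is embedded in a family of Du Val surfaces (\S\ref{setup}).

(ii) The Hilbert scheme of such a surface $S$ is modelled on a quiver variety (\S\ref{model}). This model comes from Craw, Gammelgaard, Gyenge and Szendr\H oi \cite{CGGS} and Craw and Yamagishi \cite{CY}. In \cite{CY} it is established up to nilpotents, and scheme-theoretically for $m\le7$. We need the scheme structure for all $m$, so we include a proof.

(iii) For a curve $C\subset S$, Cartier or not, we resolve $\cO_{C^{[m]}}$ by maximal Cohen--Macaulay sheaves on $S^{[m]}$. The last term of the resolution controls division by the equation of the discriminant (\S\ref{syzygies}).

(iv) It follows that $X^{[m]}_B$ and the scheme defined by the ideal of norms are both flat over $B$. This gives the Discriminant Theorem and (a)$\Rightarrow$(b) (\S\ref{proof}).

(v) For the converse we exhibit subschemes of a non-Kleinian fibre which are not limits from nearby fibres (\S\ref{converse}).

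\smallskip\noindent{\bf Conventions.} The ground field is $\C$, and fibres are taken over closed points unless otherwise stated. A \emph{Du Val surface} is a surface with at worst Du Val singularities. We abbreviate ``maximal Cohen--Macaulay'' to MCM, and often write $c$ and $D$ for $c_m$ and $D^m$.

\section{Set-up and reductions}\label{setup}

\subsection{The discriminant section}
The scheme $X^{(m)}_B$ is flat over $B$ and its formation commutes with base change. It is reduced, since its general fibre is. The map $c$ is projective and is an isomorphism outside $D$. In particular $c^*$ is injective on functions.

The conclusions to be drawn from (a) are local over $X^{(m)}_B$. In proving them we may therefore replace $X$ by an affine neighbourhood $\Spec A$ of the support of a given cycle, and take $B$ affine. For $a=(a_1,\dots,a_m)\in A^m$ put $\alpha(a)=\det(a_i(x_j))$. Let
\[ N=\big(\alpha(a)\alpha(b):a,b\in A^m\big)\subset\cO(X^{(m)}_B) \]
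be the ideal of norms. It has zero set $D$ and is compatible with base change and with shrinking $X$.

Let $\cA$ be the direct image on $X^{[m]}_B$ of the structure sheaf of the universal subscheme, and put $\cO(1)=\det\cA$. This is the Pl\"ucker bundle. It is ample and has sections $[a]=a_1\wedge\dots\wedge a_m$. The determinant of the trace form of $\cA$ is a map
\[ \Delta:\cO(2)\to\cO , \]
which is invertible outside $c^{-1}(D)$. Since $c^*\sum_j f(x_j)=\tr(f\,|\,\cA)$ for $f\in A$, we have, as in \cite{ES},
\begin{equation}\label{trace}
\Delta([a][b])=\det\big(\tr(a_ib_j)\big)=c^*\big(\alpha(a)\alpha(b)\big).
\end{equation}
The same notation will be used for single curves and for surfaces. We say that an affine scheme or family \emph{has property} (G) if, for all $k\ge1$, the bundle $\cO(k)$ on its Hilbert scheme has no higher cohomology, and $H^0(\cO(k))$ is generated over the ring of the symmetric product by products of $k$ sections $[a]$.

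\subsection{An ambient family of surfaces}
\begin{lem}\label{embed}
Let $P$ be a finite subset of a Kleinian fibre $C=X_b$. After shrinking $B$ around $b$ and $X$ around $P$, there is a closed embedding of $X$ in a flat affine family $\cS/B$ of Du Val surfaces. If $C$ is planar along $P$, then $\cS/B$ may be taken smooth.
\end{lem}
\begin{proof}
Embed $X$ in $\mathbb A^n_B$ with $n\ge3$. Minimal embeddings of a germ are unique up to isomorphism. So at each $p\in P$ there are $n-2$ elements of the analytic ideal of $C$ cutting out a Du Val germ, which can be taken smooth if $C$ is planar at $p$. By finite determinacy only finite jets of these equations matter. By the Chinese remainder theorem there are thus $n-2$ polynomials in the ideal of $C$ that work at all $p\in P$. Lift them to the ideal of $X$. The lifts define a scheme which is flat over $B$ near $P$. As the Du Val condition and smoothness are open in flat families, a small affine neighbourhood of $P$ in this scheme is the required $\cS$.
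\end{proof}

\subsection{Acyclicity}
We shall use the following standard form of the Peskine--Szpiro acyclicity lemma.

\begin{lem}\label{acyclic}
Let $0\to M_n\to\dots\to M_0$ be a complex of MCM sheaves on a variety of pure dimension $d$, whose homology is supported in dimension at most $d-n$. Then the complex resolves its $H_0$, which is Cohen--Macaulay of pure dimension $d-n$ or zero.
\end{lem}

\section{A local model}\label{model}

In this section $\Gamma\subset\SL_2(\C)$ is a nontrivial finite subgroup, $R=\C[u_1,u_2]^\Gamma$ and $S=\Spec R$. The McKay graph has vertices $0,\dots,r$, where $0$ is the trivial representation. Let $\delta_j$ be the dimension of the $j$th representation. The Cartan form
\[ (\beta,\beta')=2\sum_j\beta_j\beta'_j-\sum_{\text{edges }jj'}(\beta_j\beta'_{j'}+\beta_{j'}\beta'_j) \]
is positive semidefinite, with radical spanned by $\delta$.

Let $\Pi$ be the preprojective algebra of the graph, graded by path length, with idempotents $e_j$ and one quadratic relation $\mu_j$ at each vertex. We use the algebraic McKay correspondence (see \cite{CBH} and \cite[\S3.1]{CY}). The algebra $\Pi$ is graded Morita equivalent to $\C[u_1,u_2]\rtimes\Gamma$. It is the endomorphism ring of the sum of the indecomposable graded reflexive $R$-modules, and $e_0\Pi e_0=R$. The reflexive modules of rank one, over $R$ or over its analytic local ring at $0$, are given by the $e_0\Pi e_i$ with $\delta_i=1$.

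\subsection{Representations}
For a dimension vector $v$ with $v_0=m$, put $V_j=\C^{v_j}$. Let $\bM(v)$ be the vector space of representations of the doubled graph on the $V_j$, and let $\Rep(v)\subset\bM(v)$ be the subscheme where all $\mu_j$ vanish. Put $G'=\prod_{j\ge1}\GL(V_j)$. Let $\Rep_m(R)$ be the scheme of algebra homomorphisms $\xi:R\to\End V_0$.

We recall the fundamental theorems of invariant theory in the form of \cite[Thm.~1.3]{Lus}. For any quiver, the $G'$-invariants are generated by the traces of cycles avoiding $0$, together with the matrix entries of those paths from $0$ to $0$ which do not meet $0$ in between. If all $v_j$ with $j\geq1$ are at least $d$, these generators satisfy no relation of degree $\le d$. This last fact follows by polarization, because permutations act linearly independently on $V^{\otimes n}$ for $n\le\dim V$.

\begin{prop}\label{rep}
Restriction to $V_0$ is an isomorphism of schemes $\Rep(m\delta)\git G'\to\Rep_m(R)$.
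\end{prop}
\begin{proof}
Put $A_v=\C[\Rep(v)]^{G'}$. There are graded maps $\C[\Rep_m(R)]\to A_v$, compatible with the maps $A_v\to A_{v-e_j}$ given by extension by zero at the vertex $j\ge1$.

\emph{Step 1: if $v_j\ge d$ for all $j\ge1$, then $\C[\Rep_m(R)]\to A_v$ is bijective in degrees $\le d$.}
The generic trace of an endomorphism of a reflexive module lies in $R$. This gives a graded map $\tau:\Pi/[\Pi,\Pi]\to R$ which is the identity on $e_0\Pi e_0$.

In $\C[u_1,u_2]\rtimes\Gamma$ we have $[x,fg]=(x-g(x))fg$ for a linear form $x$, and $1-g$ is invertible on linear forms when $g\ne1$. Also $f\equiv g(f)$ modulo commutators. So in each positive degree the commutator quotient has dimension at most that of $R$, and $\tau$ is bijective in positive degrees. The trace of a cycle $\gamma$ of positive length is therefore equal in $A_v$ to $\tr\xi(\tau\gamma)$. This proves surjectivity.

For injectivity, define a homomorphism $\Phi$ from the polynomial ring on the above generators to $\C[\Rep_m(R)]$. It sends the entries of a path $\gamma$ to those of $\xi(\gamma)$, and the trace of a cycle $\gamma$ to $\tr\xi(\tau\gamma)$. The same formulas then hold for all paths from $0$ to $0$ and, after rotation, for all cycles through $0$. Now adjoin a loop at each vertex to stand for $\mu_j$, and apply the description of invariants. It shows that the kernel of $\C[\bM(v)]^{G'}\to A_v$ is generated by the traces $\tr(\gamma\mu_j)$ and the entries of the elements $\gamma\mu_j\gamma'$ going from $0$ to $0$. These are killed by $\Phi$. Hence $\Phi$ gives a left inverse in degrees $\le d$.

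\emph{Step 2: if $j\ge1$ and $(v,e_j)>0$, then $A_v\to A_{v-e_j}$ is an isomorphism.}
Let $W$ be the sum, over the edges at $j$, of the spaces at their other ends. With $w=\dim W$, the hypothesis reads $2v_j>w$. The arrows at $j$ form maps $a:V_j\to W$ and $b:W\to V_j$, with signs chosen so that $\mu_j=ba$. The other relations involve $a,b$ only through $\Xi=ab$. The ring $\C[\Rep(v)]^{\GL(V_j)}$ is thus generated by $\Xi$ and the remaining arrows, subject to the other $\mu_{j'}$ and to
\[ \Xi^2=0,\qquad \tr\Xi=0,\qquad \Wedge^{v_j+1}\Xi=0 . \]
It suffices to show that the first two equations imply $\Wedge^{v_j}\Xi=0$. They give $\det(1+t\Xi)=1$ and $(1+t\Xi)^{-1}=1-t\Xi$. By Jacobi's identity, a minor of size $v_j$ of $1+t\Xi$ is, up to sign, a minor of size $w-v_j<v_j$ of $1-t\Xi$. Its coefficient of $t^{v_j}$ therefore vanishes, as required.

\emph{Step 3.} Suppose $\beta=v-m\delta$ is nonnegative and nonzero. Since $\beta_0=0$ we have $(\beta,\beta)>0$, so there is a $j$ with $\beta_j>0$ and $(v,e_j)=(\beta,e_j)>0$. By Step 2 and induction, $A_v\cong A_{m\delta}$ for all $v\ge m\delta$. Now take $v$ large and apply Step 1.
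\end{proof}

\subsection{The Hilbert scheme}
From now on $v=m\delta$. Put $G=\GL(V_0)\times G'$, with Lie algebra $\fg$, and
\[ \bM=\bM(m\delta)\oplus V_0\oplus V_0^* . \]
Write $\iota\in V_0$ and $\kappa\in V_0^*$ for the last two components. The moment map is $\mu=(\mu_0+\iota\kappa,\mu_1,\dots,\mu_r)$.

Let $\theta$ be the character $\det V_0$. By the first fundamental theorem, the semi-invariants of weight $\theta^k$ are generated over the invariants by products of $k$ determinants
\begin{equation}\label{dets}
\gamma_1\iota\wedge\dots\wedge\gamma_m\iota,\qquad \gamma_1,\dots,\gamma_m\text{ paths from $0$ to $0$}.
\end{equation}
The semistable set $\bM^{ss}$ is thus the set where the vectors $\gamma\iota$ span $V_0$. Put
\[ Q=\bM^{ss}\git G,\qquad \mathfrak M=(\mu^{-1}(0)\cap\bM^{ss})\git G\subset Q . \]
The map $\bM^{ss}\git G'\to Q$ is a principal $\GL(V_0)$-bundle, trivial where one of the determinants \eqref{dets} is nonzero.

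A set of $m$ distinct points of $S\setminus0$ gives a sum of $m$ nonisomorphic simple $\Pi$-modules of dimension $\delta$. This module has no nonzero submodule or quotient that vanishes at the vertex $0$. By the Hilbert--Mumford criterion its $G'$-orbit is closed, and its stabilizer in $G'$ is trivial. Hence $\bM^{ss}\to Q$ is a principal $G$-bundle near the corresponding point. As $(\delta,\delta)=0$, we have $\dim\bM=2\dim G+2m$, and so $\dim Q=\dim G+2m$.

\begin{prop}\label{hilb}
The scheme $S^{[m]}$ is isomorphic to $\mathfrak M$, and is integral of dimension $2m$. The subschemes supported at $0$ form a set of dimension at most $m$.
\end{prop}
\begin{proof}
By Proposition \ref{rep}, the subscheme $\kappa=0$ of $\mathfrak M$ is the quotient by $\GL(V_0)$ of the scheme of $R$-module structures on $V_0$ with a cyclic vector. This quotient is $S^{[m]}$.

A point of $\mu^{-1}(0)$ corresponds to a $\Gamma$-equivariant pair of matrices $B_1,B_2$ whose commutator is a nonzero multiple of $\iota\kappa$. Paths from $0$ to $0$ act as noncommutative polynomials in $B_1,B_2$. Two matrices whose commutator has rank at most one are simultaneously triangularizable. Hence $\kappa\gamma\iota=\tr(\gamma\iota\kappa)=0$ for all such paths $\gamma$, and $\kappa$ vanishes at semistable points. The scheme $\mu^{-1}(0)$ is reduced, by Gan and Ginzburg \cite[Thm.~3.3.3]{GG}. Therefore $S^{[m]}=\mathfrak M$, and this scheme is reduced. It is irreducible of dimension $2m$ by Zheng's theorem \cite{Zh}.

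Let $\widetilde H$ be the component of the $\Gamma$-fixed locus in $(\C^2)^{[m|\Gamma|]}$ that contains the unions of $m$ free orbits. It is smooth and symplectic. Taking $\Gamma$-invariants gives a projective birational map $\widetilde H\to S^{[m]}$. The composite $\widetilde H\to S^{(m)}$ is a symplectic resolution, hence semismall \cite[Lemma~2.11]{Kal}, so its fibres have dimension at most $m$.
\end{proof}

\subsection{Covariants}
For a real cocharacter $\lambda$ of the diagonal torus of $G$, let $h(\lambda)$ and $g(\lambda)$ be the sums of the positive $\lambda$-weights on $\bM$ and on $\fg$. We need two known results about a representation $U$ of $G$.

\smallskip
(V) \emph{Suppose $|\langle\lambda,\chi\rangle|<h(\lambda)-g(\lambda)$ for all weights $\chi$ of $U$ and all nonzero real cocharacters $\lambda$ of the torus of $G'$. Then $(\C[\bM]\otimes U)^{G'}$ is MCM over $\C[\bM]^{G'}$.}

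This is Van den Bergh's criterion \cite{VdB}, in the form \cite[Thm.~4.4.3]{SV}. It requires a point with closed orbit and finite stabilizer, which we found above. It also requires the highest weights $\chi$ of $U^*$ to be strongly critical. For this it is enough that $\chi+2\rho$ lie in the interior of the zonotope of the weights of the self-dual representation $\bM$. That zonotope has support function $h$, and $|\langle\lambda,2\rho\rangle|\le g(\lambda)$.

\smallskip
(T) \emph{Suppose $\langle\lambda,\chi\rangle<h(\lambda)-g(\lambda)$ for all weights $\chi$ of $U$ and all cocharacters $\lambda$ with $\langle\lambda,\theta\rangle<0$. Then $H^q(\bM^{ss},\cO\otimes U)^G$ vanishes for $q>0$, and equals $(\C[\bM]\otimes U)^G$ for $q=0$.}

This is Teleman's quantization theorem \cite[\S2]{Tel}; see also \cite[Thm.~3.29]{HL}. Here $h(\lambda)-g(\lambda)$ is the weight of the determinant of the conormal bundle of the unstable stratum attached to $\lambda$.

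\smallskip
Write $\langle U\rangle_Q$ and $\langle U\rangle$ for the sheaves $(\cO\otimes U)^G$ on $Q$ and on $\mathfrak M=S^{[m]}$. Thus $\langle V_0\rangle=\cA$ and $\langle\theta\rangle=\cO(1)$.

\begin{prop}\label{cov}
Let $\delta_i=1$ and $0\le l\le m$. Then $\langle\Wedge^lV_i^*\rangle$ is MCM of rank $\binom ml$, and its twists by $\cO(k)$, $k\ge1$, have no higher cohomology. Moreover $S$ has property {\rm(G)}.
\end{prop}
\begin{proof}
Let $\lambda$ have weights $\lambda_{ja}$ on $V_j$. Then
\[ h(\lambda)=\sum_{\text{edges }jj'}\sum_{a,b}|\lambda_{ja}-\lambda_{j'b}|+\sum_a|\lambda_{0a}|,\qquad
g(\lambda)=\sum_j\sum_{a<b}|\lambda_{ja}-\lambda_{jb}| . \]
Let $\beta=\beta(t)$ be the dimension vector of the part of weight $>t$ when $t>0$, and of the part of weight $<t$ when $t<0$. Counting the pairs of weights separated by $t$, we get
\[ h(\lambda)-2g(\lambda)=\int_{\mathbb R}\big(\beta_0-(\beta,m\delta-\beta)\big)\,dt=\int_{\mathbb R}\big(\beta_0+(\beta,\beta)\big)\,dt,\qquad
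\sum_a|\lambda_{ia}|=\int_{\mathbb R}\beta_i\,dt . \]
We claim that $(\beta,\beta)\ge2(\beta_i-\beta_0)$. This is clear for $i=0$. For $i\ne0$ the fundamental weight $\omega_i$ of the finite root system is minuscule, so it is a shortest vector in its class modulo the root lattice. Comparing it with $\omega_i-(\beta-\beta_0\delta)$ gives the claim. Every weight $\chi$ of $U_n=\Wedge^n\fg\otimes\Wedge^lV_i^*$ therefore satisfies
\begin{equation}\label{weights}
|\langle\lambda,\chi\rangle|\le g(\lambda)+\sum_a|\lambda_{ia}|\le h(\lambda)-g(\lambda)-\frac12\int_{\mathbb R}(\beta,\beta)\,dt .
\end{equation}

If $\lambda\ne0$ belongs to $G'$, then $\beta_0=0$ for all $t$ and the integral is positive. So (V) applies, and each $\langle U_n\rangle_Q$ is MCM. These sheaves are the terms of the invariant part of the Koszul complex of $\mu$, tensored with $\Wedge^lV_i^*$. This complex has length $\dim G$ and is exact outside $\mathfrak M$, which has codimension $\dim G$. By Lemma \ref{acyclic} it resolves $\langle\Wedge^lV_i^*\rangle$, and the latter is MCM. Its rank can be read off where $\bM^{ss}\to Q$ is a principal bundle.

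By \eqref{weights}, (T) applies to $U_n\otimes\theta^k$ for $k\ge1$. So the terms of the twisted resolution have no higher cohomology, and neither does $\langle\Wedge^lV_i^*\rangle(k)$. For $l=0$ we also find that the semi-invariants of weight $\theta^k$ on $\bM$ surject onto $H^0(S^{[m]},\cO(k))$. The determinants \eqref{dets} restrict to sections $[a]$. The invariants restrict to functions on $S^{[m]}$, and these come from the normal variety $S^{(m)}$ because $c$ is proper and birational. This is (G).
\end{proof}

\section{Syzygies and the discriminant}\label{syzygies}

Now let $S$ be any affine Du Val surface. The subschemes of length $n\ge1$ supported at a given point form a set of dimension
\begin{equation}\label{punctual}
n-1\ \text{ at a smooth point},\qquad \text{at most } n\ \text{ at a singular point}.
\end{equation}
The first value is classical \cite{Bri}, and the second is Proposition \ref{hilb}. In particular, the complement of $S_{\rm reg}^{[m]}$ in $S^{[m]}$ has dimension at most $2m-2$.

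\subsection{Sheaves attached to a divisor class}
The dual bundle $\cA^*$ is a module over $\cO(S)$. For an $\cO(S)$-module $L$ define coherent sheaves on $S^{[m]}$ by
\[ \cE(L)=L\otimes_{\cO(S)}\cA^*,\qquad K_l(L)=\Wedge^l\cE(L)/\text{torsion}. \]
If $L$ is reflexive of rank one, then on $S^{[m]}_{\rm reg}$ the sheaf $\cE(L)$ is the rank $m$ bundle dual to $L^{-1}\otimes\cA$.

\begin{prop}\label{surface}
The scheme $S^{[m]}$ is normal and Cohen--Macaulay of pure dimension $2m$, and $S$ has property {\rm(G)}. If $L$ is reflexive of rank one, then $\cE(L)$ is torsion-free, the sheaves $K_l(L)$ for $0\le l\le m$ are MCM, and $H^q(K_l(L)(k))=0$ for $q,k\ge1$.
\end{prop}
\begin{proof}
First let $S=\C^2/\Gamma$ and $L=e_0\Pi e_i$. The case $l=0$ of Proposition \ref{cov} shows that $S^{[m]}$ is Cohen--Macaulay. It is smooth in codimension one, hence normal.

Composing a path from $i$ to $0$ with a linear form on $V_0$ defines a map $\cE(L)\to\langle V_i^*\rangle$. The induced map $\Wedge^l\cE(L)\to\langle\Wedge^lV_i^*\rangle$ is surjective by the first fundamental theorem. Both sides have the same rank, and the target is MCM. So $K_l(L)=\langle\Wedge^lV_i^*\rangle$, and the assertions about $K_l(L)$ follow from Proposition \ref{cov}.

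Since $R$ has multiplicity two, $L$ is generated by two elements. Choose an exact sequence $0\to L'\to R^2\to L\to0$; then $L'$ is again reflexive of rank one. In the exact sequence
\[ \cE(L')\to(\cA^*)^{2}\to\cE(L)\to0 \]
the first map is injective on $S_{\rm reg}^{[m]}$. Its image is thus $K_1(L')$, which is reflexive. Hence $\cE(L)$ has no local sections supported in codimension $\ge2$. It is locally free outside such a set, so it is torsion-free.

For general $S$, the assertions concern stalks and direct images under the projective map $c$. They can be checked analytically near a cycle $\sum m_ap_a$. Each germ $(S,p_a)$, together with $L$, is isomorphic to a germ of the kind just treated; this includes the smooth germs. Near the cycle, $c$ is the product of the cycle maps of these germs. The sheaf $\cE(L)$ is the direct sum of the sheaves pulled back from the factors, so $K_l$ is the sum of the external products of the $K_{l_a}$ with $\sum l_a=l$. Likewise $\cO(1)$, and the subsheaf of $c_*\cO(1)$ generated by the $[a]$, are external products. External products of MCM sheaves are MCM, and the remaining assertions follow from the K\"unneth formula.
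\end{proof}

\subsection{A resolution}
Let $C\subset S$ be a curve without embedded points. Its ideal $I$ is reflexive of rank one. Write $\cE=\cE(I)$ and $K_l=K_l(I)$. A finite subscheme of $S$ lies in $C$ exactly when $I$ maps to zero in its coordinate ring. Hence
\[ \epsilon:\cE\to\cO_{S^{[m]}},\qquad f\otimes\phi\mapsto\phi(f) \]
has cokernel $\cO_{C^{[m]}}$. The Koszul differentials of $\epsilon$ preserve torsion, so they act on the $K_l$.

\begin{prop}\label{resolution}
The complex
\[ 0\to K_m\to\dots\to K_2\to\cE\xrightarrow{\ \epsilon\ }\cO_{S^{[m]}}\to\cO_{C^{[m]}}\to0 \]
is exact. The scheme $C^{[m]}$ is Cohen--Macaulay of pure dimension $m$, and $C$ has property {\rm(G)}.
\end{prop}
\begin{proof}
Consider subschemes of $S$ supported on $C$. By \eqref{punctual}, a piece of length $n$ moves in at most $n$ parameters, whether it sits at a smooth point of $S$ moving along $C$ or at a singular point. Thus
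\begin{equation}\label{dimension}
\dim\{z\in S^{[m]}:c(z)\in C^{(m)}\}\le m .
\end{equation}
Outside $C^{[m]}$ the map $\epsilon$ is surjective. There the usual contracting homotopy of the Koszul complex descends to $K_\bullet$. Now Proposition \ref{surface} and Lemma \ref{acyclic} give exactness and the Cohen--Macaulay property. For $k\ge1$ the $K_l(k)$ have no higher cohomology. So neither has $\cO_{C^{[m]}}(k)$, and all its sections extend to $S^{[m]}$. This gives (G).
\end{proof}

\subsection{Dividing by the discriminant}
When $C$ is not planar, $\Delta$ vanishes on whole components of $C^{[m]}$ for $m\geq2$. It then kills sections of $\cO(k)$ for large $k$. The main point of the proof is that it kills none for $k=2$.

\begin{lem}\label{depth}
Let $T\subset C^{(m)}$ be closed, let $W$ be its preimage in $S^{[m]}$, and let $e\ge0$. If $\dim W\le m-e$ and $\dim T\le m-e-1$, then $H^e_W(\cO_{C^{[m]}}(2))=0$.
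\end{lem}
\begin{proof}
We first compute the cohomology of $K_m(2)$. On $S^{[m]}_{\rm reg}$ we have $\det(I^{\pm1}\otimes\cA)=\operatorname{Nm}(I)^{\pm1}(1)$, where $\operatorname{Nm}$ is the norm from the universal subscheme. On this open set, therefore,
\[ K_m(2)=\operatorname{Nm}(I)(1)=\det(I\otimes\cA). \]
As $K_m(2)$ is reflexive, we obtain a map of $\cO(S^{(m)})$-modules
\[ \Wedge^m_\C I\to H^0(S^{[m]},K_m(2)). \]
The source is the alternating summand of the MCM module $I^{\otimes m}$ on $S^m$, so it is MCM over $S^{(m)}$. The target is torsion-free. The map is an isomorphism over the reduced cycles in $S_{\rm reg}$, whose complement has codimension at least two. Hence it is an isomorphism. By Proposition \ref{surface},
\begin{equation}\label{top}
Rc_*K_m(2)=\Wedge^m_\C I .
\end{equation}

By Proposition \ref{resolution} it suffices to show that $H^{e+l}_W(K_l(2))=0$ for $0\le l\le m$. For $l<m$ this holds because $K_l$ is MCM and $W$ has codimension at least $m+e$. For $l=m$, \eqref{top} identifies the group with $H^{m+e}_T(\Wedge^m_\C I)$. This vanishes because $T$ has codimension at least $m+e+1$ in $S^{(m)}$.
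\end{proof}

\begin{prop}\label{divide}
{\rm(i)} The map $\Delta:H^0(C^{[m]},\cO(2))\to H^0(C^{[m]},\cO)$ is injective.

{\rm(ii)} The ideal of norms of a reduced, locally planar curve is radical.
\end{prop}
\begin{proof}
(i) A section in the kernel is supported over $D\subset C^{(m)}$. Since $\dim D\le m-1$, we can apply Lemma \ref{depth} with $T=D$ and $e=0$, in view of \eqref{dimension}.

(ii) The statement is local, so by Lemma \ref{embed} we may assume that the curve $C$ lies in a smooth affine surface $S$. Let $T$ be the set of cycles in $D$ that meet the finite singular locus of $C$, and let $W$ be its preimage. Then $\dim T\le m-2$, and $\dim W\le m-1$ by \eqref{punctual}.

Let $F\in\cO(C^{(m)})$ vanish on $D$. On $C_{\rm reg}^{[m]}=C_{\rm reg}^{(m)}$, the section $\Delta$ is the classical discriminant, which is a reduced equation of $D$. Outside $c^{-1}(D)$ it is invertible. So $c^*F/\Delta$ is a section of $\cO(2)$ on $C^{[m]}\setminus W$. By Lemma \ref{depth} with $e=1$, it extends to $C^{[m]}$. By (G) and \eqref{trace}, $F$ agrees outside $D$ with an element of $N$. As $C^{(m)}$ is reduced, $F\in N$.
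\end{proof}

\section{Families with Kleinian fibres}\label{proof}

We now assume (a) and prove (b) together with the Discriminant Theorem. By Lemma \ref{embed}, we may assume that $B$ is affine and that $X$ is closed in a flat affine family $\cS/B$ of Du Val surfaces. Put $H=X^{[m]}_B$.

\subsection{Flatness of the Hilbert scheme}\label{flat}
First we show that $\cS^{[m]}_B$ is flat over $B$. By the valuative criterion, it suffices to check this after base change to a discrete valuation ring centred at a closed point of $B$. Let $t$ be a uniformizer and let $\mathcal T$ be the ideal of $t$-power torsion. Then $\mathcal T/t\mathcal T$ embeds in the structure sheaf of the special fibre, which is reduced by Proposition \ref{surface}. It vanishes on the dense open set of reduced subschemes of the smooth locus. So it is zero, and by Nakayama's lemma $\mathcal T=0$ along the special fibre.

Let $\mathcal I$ be the ideal of $X$ in $\cS$. On $\cS^{[m]}_B$, form $\cE=\mathcal I\otimes_{\cO(\cS)}\cA^*$ and $\epsilon:\cE\to\cO$ as before. The image $\mathcal J$ of $\epsilon$ is the ideal of $H$. Since $X$ is flat, $\mathcal I\otimes\C(b)$ is the ideal of $X_b$, so $\cE$ and $\epsilon$ restrict on each fibre to the objects of \S\ref{syzygies}. Consider
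\[ \coker(\Wedge^2\cE\to\cE)\otimes\C(b)\longrightarrow\mathcal J\otimes\C(b)\longrightarrow\cO_{\cS_b^{[m]}} . \]
The first map is surjective, and the composite is injective by Proposition \ref{resolution}. Hence the second map is injective. By the local criterion, $H$ is flat over $B$. Its fibres are Cohen--Macaulay by the same proposition.

\subsection{The ideal of the discriminant}\label{ideal}
By flatness,
\[ R\Gamma(H,\cO(k))\otimes^{L}\C(b)=R\Gamma(H_b,\cO(k)). \]
The modules $H^q(H,\cO(k))$ are finite over $\cO(X^{(m)}_B)$, and every fibre has property (G). Descending induction on $q$ and Nakayama's lemma now show that, for $k\ge1$, the higher cohomology vanishes and
\[ H^0(H,\cO(k))\otimes\C(b)=H^0(H_b,\cO(k)). \]
By Nakayama's lemma again, $X/B$ has property (G). Since $c^*$ is injective, \eqref{trace} then gives surjections
\begin{equation}\label{powers}
\Delta^k:H^0(H,\cO(2k))\longrightarrow N^k,\qquad k\ge1 .
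\end{equation}

Take $k=1$ and restrict to a fibre:
\[ H^0(H_b,\cO(2))\longrightarrow N\otimes\C(b)\longrightarrow\cO(X_b^{(m)})\xrightarrow{\ c^*\ }H^0(H_b,\cO). \]
The first map is surjective. The composite is $\Delta$, which is injective by Proposition \ref{divide}(i). So the middle map is injective for every $b$, and the subscheme defined by $N$ is flat over $B$. Its general fibre is reduced by Proposition \ref{divide}(ii). As $B$ is integral, the subscheme is itself reduced, and so it equals $D$. This proves the Discriminant Theorem.

\subsection{Conclusion}\label{conclusion}
Let $C$ be a general fibre. It is reduced and locally planar, so by \eqref{punctual} the nonreduced subschemes form a subset of $C^{[m]}$ of dimension at most $m-1$. Since $H\to B$ is flat with Cohen--Macaulay fibres of dimension $m$, the set $c^{-1}(D)$ contains no associated point of $H$. Thus $\Delta$ is a nonzerodivisor, and the maps \eqref{powers} are isomorphisms. As $\cO(1)$ is ample and $c$ is projective,
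\[ H=\Proj\bigoplus_{k\ge0}H^0(H,\cO(2k))=\Proj\bigoplus_{k\ge0}N^k . \]
Because $N$ is the ideal of $D$, this proves (a)$\Rightarrow$(b).\qed

\section{The converse}\label{converse}

\subsection{A numerical criterion}
The three weight systems used below are familiar from the classification of surface singularities, where they mark the boundary of the Du Val class (see \cite{Reid}).

\begin{prop}\label{six}
Let $C$ be a curve with $\dim C^{[6]}\le6$. Then every germ of $C$ lies on a Du Val surface.
\end{prop}
\begin{proof}
Adding distinct general points shows that $\dim C^{[n]}\le n$ for all $n\le6$. For $n=2$ this says that all tangent spaces have dimension at most $3$, with equality at only finitely many points. We need only consider such a point. Let $I\subset(x,y,z)^2\subset\C\{x,y,z\}$ be the ideal of the germ, and suppose that no element of $I$ defines a Du Val singularity.

We claim that, in suitable coordinates, every element of $I$ has weighted order at least $n=w_1+w_2+1$ for one of the weight systems
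\[ (w_1,w_2,1)=(1,1,1),\quad(2,1,1),\quad(3,2,1). \]
Granting this, $C$ contains all the length $n$ schemes
\[ x=\sum_{j=w_1}^{n-1}s_jz^j,\qquad y=\sum_{j=w_2}^{n-1}s'_jz^j,\qquad z^n=0 . \]
They form a family of dimension $(n-w_1)+(n-w_2)=n+1$. Since $n\in\{3,4,6\}$, this is a contradiction.

To prove the claim, let $f_*$ be a general linear combination of generators of $I$. The surface $f_*=0$ is smooth outside $C$ by Bertini's theorem. It is also smooth at the general point of each branch of $C$, where $C$ is planar. So it has an isolated singularity. Consequently any $f\in I$ can be given an isolated singularity by adding a small general multiple of $f_*$.

An isolated singularity whose quadratic part has rank $\ge2$ is of type $A$. So the quadratic parts of elements of $I$ all have rank $\le1$. If they all vanish, the weights $(1,1,1)$ work. Otherwise they form a line, and by the splitting lemma we may assume that $I$ contains
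\[ f_0=x^2+g(y,z),\qquad \operatorname{ord}g\ge3 . \]
By Weierstrass division $I=(f_0)+I'$, where $I'$ is the vector space of elements of $I$ of the form $xa(y,z)+b(y,z)$. For these, $\operatorname{ord}a\ge2$ and $\operatorname{ord}b\ge3$. We have
\[ f_0+xa+b=(x+a/2)^2+\tilde g,\qquad \tilde g=g+b-a^2/4 . \]

If the cubic parts of $g$ and of all the $b$ vanish, the weights $(2,1,1)$ work. If the cubic part of some $\tilde g$ is not a cube, then perturbing by $f_*$ gives a singularity of type $D$. So we may assume that these cubic parts span the line $\C y^3$.

Suppose some $\tilde g$ contains one of the monomials $z^4$, $yz^3$, $z^5$. Then a general $\tilde g$ contains both that monomial and $y^3$, and we get a singularity of type $E_6$, $E_7$ or $E_8$. So no $\tilde g$ contains these monomials. Scaling $xa+b$ shows that none of $g$, $b$, $a^2$ contains them. For the weights $(3,2,1)$, then, $g$ and $b$ have order $\ge6$ and $a$ has order $\ge3$. This proves the claim.
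\end{proof}

\subsection{Embedded points}
\begin{lem}\label{embedded}
If a fibre of a family of curves $X/B$ has an embedded point, then for some $m$ a component of $X^{[m]}_B$ fails to dominate $B$.
\end{lem}
\begin{proof}
Let $O$ be the local ring of the fibre at an embedded point $p$. Choose a parameter $f\in O$, and let $z=\Spec O/fO$, of length $m$. Suppose $z$ lies on a dominating component. Then $z$ extends to a finite flat subscheme $Z\subset X\times_B\Spec\C[[t]]$, for some arc in $B$ over which the generic fibre of $X$ is reduced.

Let $O'$ be the local ring of this fibre product at $p$, and let $J\subset O'$ be the ideal of $Z$. By flatness $J/tJ=fO$, so $J$ is principal. The ring $O'$ is reduced of pure dimension two, and $\dim O'/J=1$. Hence a generator of $J$ is a nonzerodivisor and $J\cong O'$. Then $fO\cong O$, so $f$ is a nonzerodivisor. This is impossible, because $O$ has depth zero.
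\end{proof}

\subsection{End of the proof of the Blowup Theorem}
Let $\dim B\le1$. If $c_m$ is the blowup of $D$, then the reduced subschemes are dense in $X^{[m]}_B$. So every component dominates $B$ and has dimension $m+\dim B$. It follows that all fibres have dimension at most $m$, and that $\dim c^{-1}(D)<m+\dim B$.

Take $m=6$. If the general fibre had a nonplanar point, the tangent directions there, together with four further points, would give $\dim c^{-1}(D)\ge6+\dim B$. So the general fibre is locally planar. By Proposition \ref{six}, every fibre lies locally on a Du Val surface. Thus the case $m=6$ of (b) implies (a) when there are no embedded points. If (b) holds for all $m$, embedded points are excluded by Lemma \ref{embedded}.\qed

\section{Complements}

The argument applies equally to the ambient surfaces.

\begin{cor}
For a flat quasi-projective family of Du Val surfaces over an integral variety, $c_m$ is the blowup of the reduced discriminant, and the conclusions of the Discriminant Theorem hold.
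\end{cor}
\begin{proof}
Flatness was shown in \S\ref{flat}, and the affine fibres $S$ have property (G). By \eqref{punctual}, a general point of any component of the divisor $\Delta=0$ in $S^{[m]}$ is a subscheme of $S_{\rm reg}$ with a single double point. There $\Delta$ vanishes simply. As $S^{[m]}$ is normal, $\Delta$ is a nonzerodivisor and divides every function vanishing on $D$. So both parts of Proposition \ref{divide} hold for $S$, and the arguments of \S\S\ref{ideal}--\ref{conclusion} apply.
\end{proof}

Outside the Kleinian class, the theorem cannot in general be rescued by passing to the good component.

\begin{example}\label{ex}
Let $X=\Spec\C[u^4,u^3v,u^2v^2,uv^3,v^4]$, graded with generators of degree one. Map it to $B=\mathbb A^1$ by a squarefree quartic $t$. The fibre $X_0$ consists of four coordinate axes, and $X_1$ is $\mathbb P^1$ minus four points. On $X^{(3)}_B$ the function
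\[ F=\prod_{1\le i<j\le3}(u_iv_j-u_jv_i)^2 \]
has degree $3$ and vanishes on $D$. The ideal $N$ starts in degree $4$, so it is not radical.

Up to scalars, $F$ is the only homogeneous element of degree $\le3$ in the ideal of $D$. Indeed, on setting $t=1$, such an element becomes a symmetric function on $X_1^3$ of total degree $\le3$ that vanishes on the diagonals. Suppose it had degree $\ge2$ in the first point. Its leading coefficients would then be symmetric functions of the other two points, of total degree $\le1$ and vanishing on the diagonal, hence zero. So it is a section of $\cO(4,4,4)$ on $(\mathbb P^1)^3$. By symmetry it vanishes doubly on the diagonals, and so it is a multiple of $F|_{t=1}$. Finally, $F$ is not divisible by $t$, being nonzero at three points on distinct axes.

Now take three distinct points of $X_1$ and scale them into the vertex. In the blowup of $D$ all these arcs have the same limit, because the other homogeneous generators of the ideal have higher degree than $F$. In the Hilbert scheme, the limit is the first-order neighbourhood of the vertex in the plane parallel to the span of the three points. This plane varies with the points. Hence the birational map from the blowup of $D$ to the good component is not a morphism.
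\end{example}

\begin{rem}
The number $6$ in Proposition \ref{six} cannot be lowered. Let $C$ be cut on the surface $x^2+y^3+z^6=0$ by an equation of order at least $6$. The weights $(3,2,1)$ give $\dim C^{[6]}\ge7$, so $C$ is not Kleinian. Yet its subschemes of length $\le5$ at the origin lie on the $E_8$ surface $x^2+y^3+z^5=0$, so $\dim C^{[n]}=n$ for $n\le5$ by \eqref{punctual}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AIK} A.~Altman, A.~Iarrobino and S.~Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 1--12.

\bibitem{Bri} J.~Brian\c con, \emph{Description de $\mathrm{Hilb}^n\,\C\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

\bibitem{BGS} J.~Brian\c con, M.~Granger and J.-P.~Speder, \emph{Sur le sch\'ema de Hilbert d'une courbe plane}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981), 1--25.

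\bibitem{CGGS} A.~Craw, S.~Gammelgaard, \'A.~Gyenge and B.~Szendr\H oi, \emph{Punctual Hilbert schemes for Kleinian singularities as quiver varieties}, Algebr. Geom. \textbf{8} (2021), 680--704.

\bibitem{CY} A.~Craw and R.~Yamagishi, \emph{Hilbert schemes of points on canonical surfaces}, arXiv:2607.08913.

\bibitem{CBH} W.~Crawley-Boevey and M.~Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem{ES} T.~Ekedahl and R.~Skjelnes, \emph{Recovering the good component of the Hilbert scheme}, Ann. of Math. \textbf{179} (2014), 805--841.

\bibitem{GG} W.~L.~Gan and V.~Ginzburg, \emph{Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras}, Int. Math. Res. Pap. (2006), Art.~26439.

\bibitem{Hai} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert scheme}, Discrete Math. \textbf{193} (1998), 201--224.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

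\bibitem{Kal} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem{Lus} G.~Lusztig, \emph{On quiver varieties}, Adv. Math. \textbf{136} (1998), 141--182.

\bibitem{Ran} Z.~Ran, \emph{Structure of the cycle map for Hilbert schemes of families of nodal curves}, arXiv:0903.3693.

\bibitem{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry (Bowdoin, 1985), Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem{RS} \'A.~D.~R\'ios Ortiz and J.~Sendra-Arranz, \emph{Hilbert schemes of points on fold-like curves and their combinatorics}, arXiv:2511.03454.

\bibitem{SV} \v S.~\v Spenko and M.~Van den Bergh, \emph{Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. \textbf{210} (2017), 3--67.

\bibitem{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. \textbf{152} (2000), 1--43.

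\bibitem{VdB} M.~Van den Bergh, \emph{Cohen--Macaulayness of modules of covariants}, Invent. Math. \textbf{106} (1991), 389--409.

\bibitem{Zh} X.~Zheng, \emph{Irreducibility of the Hilbert schemes of points on surfaces with Kleinian singularities}, Comm. Algebra \textbf{51} (2023); see also arXiv:1701.02435.

\end{thebibliography}
\end{document}
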